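\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ii}{\mathbf i}
\newcommand{\cA}{\mathcal A}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\QP}{\mathrm{QP}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Weld}{\mathrm{Weld}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Disk amplitudes of two-dimensional open string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree-level amplitudes of two-dimensional open string theory are integrals, over the positions of $n$ boundary points of the disk, of a Liouville correlation function times a Coulomb gas. For every matter central charge $c<1$ we prove a loop equation for these amplitudes. It holds for any $n$, any chiralities, generic real momenta and all nonnegative cosmological constants. We show that it determines the amplitudes from the two-point function, which gives a rigorous form of a prediction of Kostov. In one kinematic chamber and without bulk potential, we solve the equation by a product of double sine functions. This continues a formula of Bershadsky and Kutasov to non-integer numbers of screening charges. The proof uses Gaussian multiplicative chaos, conformal welding and shift equations.
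\end{abstract}

\maketitle

\section{Introduction}
Two-dimensional string theory couples {\bf Liouville conformal field theory} (LCFT), with parameter $\gamma\in(0,2)$, to a free boson of central charge $c=1-6(\frac2\gamma-\frac\gamma2)^2$. The tree-level scattering of $n$ open string tachyons is described by the {\bf disk amplitude}
\begin{equation}\label{eq:amp}
\int_{0=x_1<\dots<x_{n-1}=1}\Big\langle\prod_{j=1}^n e^{\frac{\beta_j}2\phi(x_j)}\Big\rangle
\prod_{i<j<n}(x_j-x_i)^{\frac{\rho_i\rho_j}{2\gamma^2}}\,dx_2\cdots dx_{n-2},\qquad x_n=\infty .
\end{equation}
The bracket is the LCFT correlation function on the upper half plane $\HH$, with bulk cosmological constant $\mu\ge0$ and boundary cosmological constant $\mu_j\ge0$ between $x_j$ and $x_{j+1}$. The weights $\beta_j$ and $\rho_j$ are fixed by the momentum of the $j$-th tachyon.

Bershadsky and Kutasov \cite{BK1,BK2} computed the \emph{resonant} amplitudes, in which LCFT reduces to a free field with an integer number of screening charges. Kostov \cite{Kos} predicted that the full amplitudes are determined by functional recurrence relations, and derived such relations from formal operator product expansions. Related equations were found in \cite{KPS} by cutting a lattice model along a domain wall. A four-point relation appears in \cite{BHKM}, where it is noted that this approach becomes harder as $n$ grows.

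The bracket in \eqref{eq:amp} has a rigorous definition through {\bf Gaussian multiplicative chaos} (GMC) \cite{HRV}. For $n\le3$ there is nothing to integrate, and the amplitudes are the structure constants computed in \cite{RZ22,ARSZ}. For $n\ge4$ the conformal bootstrap \cite{GRW} expands the integrand in conformal blocks, but does not evaluate the integral. The closest work to ours is \cite{ASY,SY}. In particular, Sun and Yu \cite{SY} showed that welding a fan of quantum triangles yields a measure on moduli of the form \eqref{eq:amp}. To our knowledge, there was no rigorous recursion determining the amplitudes with $n\ge4$. We prove one in this paper.

\subsection{Summary of results}
Throughout we set
\[
Q=\frac\gamma2+\frac2\gamma,\qquad g=\frac{\gamma^2}4,\qquad \theta=1-g .
\]
A \emph{momentum vector} is a list $\bp=(p_1,\dots,p_n)$ of $n\ge2$ nonzero reals with $\sum_j(p_j-\theta)=-2\theta$. The sign of $p_j$ is the \emph{chirality} of the $j$-th tachyon. The weights in \eqref{eq:amp} are $\beta_j=\beta(p_j)$ and $\rho_j=\rho(p_j)$, where
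\[
\beta(p)=Q-\frac{2|p|}\gamma,\qquad \rho(p)=2(p-\theta).
\]
An \emph{arc} is a nonempty proper cyclic interval $I\subset\{1,\dots,n\}$. Its momentum is $p_I=\theta+\sum_{j\in I}(p_j-\theta)$, so that $p_{I^c}=-p_I$. We call $\bp$ \emph{generic} if no $p_I$ is an integer.

The amplitude \eqref{eq:amp} equals $\int\cA_\bp(\ell)e^{-\sum\mu_j\ell_j}d\ell$ for a function $\cA_\bp:(0,\infty)^n\to[0,\infty]$ that depends on $\mu$; see Section~\ref{sec:def}. We work with this fixed-length amplitude. Define the \emph{leg factor}
\[
\lambda_*(p)=\frac{\Gamma(p)}{\Gamma(\theta)}\quad\text{for }p>0,\qquad
\lambda_*(p)=\frac2\gamma\,\Gamma\Big(-\frac pg\Big)\quad\text{for }p<0 .
\]
Up to constants, this is the normalization of \cite[(2.9)]{Kos}.

\begin{theorem}[Loop equation]\label{thm:loop}
There is a function $\lambda:\RR\setminus\{0\}\to(0,\infty)$, equal to $\lambda_*$ for $p<2$, such that $W_\bp=\prod_j\lambda(p_j)\cdot\cA_\bp$ has the following property. Let $\mu\ge0$ and let $\bp$ be generic with $p_1>1$. Put $r_k=\theta+\sum_{j=2}^k(p_j-\theta)$ and
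\[
\bp'_k=(\theta,p_2,\dots,p_k,-r_k),\qquad \bp''_k=(p_1-1,\,1+r_k,\,p_{k+1},\dots,p_n).
\]
Then, almost everywhere and with values in $[0,\infty]$,
\begin{align}\label{eq:loop}
&W_\bp(\ell_1,\dots,\ell_n)=\sum_{k:\ r_{k-1}>0,\ r_k<-1}\int_0^\infty W_{\bp'_{k-1}}(\ell_1,\dots,\ell_{k-1},\ell)\,W_{\bp''_k}(\ell,\ell_k,\dots,\ell_n)\,d\ell\\
&\qquad+\frac{\gamma\,\Gamma(\theta)^2}{2\pi}\sum_{k:\ -1<r_k<0}|\sin\pi r_k|\int_0^\infty\!\!\int_0^{\ell_k}W_{\bp'_k}(\ell_1,\dots,\ell_{k-1},u,\ell)\nonumber\\
&\hspace{17em}\times W_{\bp''_k}(\ell,\ell_k-u,\ell_{k+1},\dots,\ell_n)\,du\,d\ell .\nonumber
\end{align}
\end{theorem}

The amplitudes are invariant under rotation and reflection of the labels, so \eqref{eq:loop} applies at any vertex and in either direction. Kostov's difference equation \cite[(4.24)]{Kos} corresponds to the term $k=2$ of the first sum. That term is the whole right side only when $r_k<-1$ for all $k\ge2$.

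A tachyon of momentum $\theta$ is simply a marked boundary point:
\begin{equation}\label{eq:mark}
W_{(\dots,p_j,\theta,p_{j+1},\dots)}(\dots,\ell,\ell',\dots)=W_{(\dots,p_j,p_{j+1},\dots)}(\dots,\ell+\ell',\dots).
\end{equation}
Hence only the term $k=2$ on the right of \eqref{eq:loop} involves a new $n$-point amplitude.

\begin{theorem}\label{thm:solve}
Let $\mu>0$ and let $\bp$ be generic. Then $W_\bp$ is obtained from the two-point amplitudes by finitely many applications of \eqref{eq:mark} and \eqref{eq:loop}. Each application of \eqref{eq:loop} either evaluates the left side, or solves for $W_{\bp''_2}$. In the second case all terms are finite almost everywhere and the solution is unique. Moreover, if all $p_j<2$, then $W_\bp$ is locally integrable on $(0,\infty)^n$ for every $\mu\ge0$.
\end{theorem}

The amplitudes with $\mu=0$ are the monotone limits of those with $\mu>0$. For $\mu=0$ the function $\cA_\bp$ is homogeneous of degree $-s-n$, where
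\begin{equation}\label{eq:s}
s=\frac{2Q-\sum_j\beta_j}\gamma=\frac{\sum_jp_j^+-(n-2)}g,\qquad p^+=\max(p,0).
\end{equation}
This is the number of screening charges. For $\sum_jt_j=s$ we define the Mellin transform $\widehat\cA_\bp(t)=\int\cA_\bp(\ell)\prod_j\ell_j^{t_j}$, where one length is set to $1$ and the others are integrated. The choice of that length does not matter. When $n=N+1$, we give the last side the index $0$.

\begin{theorem}[Product formula]\label{thm:product}
Let $\mu=0$, $N\ge1$ and $\bp=(p_1,\dots,p_N,-P)$. Assume that $p_j<2$ for all $j$ and that $p_I>0$ for all intervals $I\subset\{1,\dots,N\}$. Put
\[
m_j=1-p_j,\qquad T_j=m_1+\dots+m_j+g(t_0+\dots+t_{j-1}).
\]
If $0<T_j<1+m_j$ for $1\le j\le N$ and $t_j>-1$ for $0<j<N$, then
\begin{equation}\label{eq:product}
\widehat\cA_\bp(t)=\frac\gamma2\,\frac{(2\pi)^{N+s-1}}{\Gamma(N+s-1)\,\Gamma(\theta)^s}\prod_{j=0}^N\Gamma(1+t_j)\prod_{j=1}^N\frac{S(T_j)\,S(1+m_j-T_j)}{\Gamma(1-m_j)},
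\end{equation}
where $S$ is the double sine function of Appendix~\ref{app:special}.
\end{theorem}

By \eqref{eq:mellin} below, the left side is a joint moment of the GMC masses of $N+1$ adjacent intervals, integrated over their endpoints. When the $t_j$ are nonnegative integers it is a Koba--Nielsen integral, and \eqref{eq:product} reduces to the product of inverse sines of Bershadsky and Kutasov.

\subsection{Summary of method}
We read a Coulomb integral with a non-integer number of variables as a GMC moment and identify it through functional equations, as in \cite{KRV,RZ20,GRSS}. There are four steps.
\begin{enumerate}
\item[1.] We view \eqref{eq:amp} as the partition function of a random polygon, and cut the polygon along an SLE curve. This is a continuum version of the cut in \cite{KPS}. We show that the two pieces are again polygons, independent given the length of the cut. The inputs are the welding theorem of \cite{ASY}, which builds on \cite{She}, and the change of insertion weights from \cite{AHS}.
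\item[2.] The welding identities contain unknown constants. By associativity, one function $\lambda$ absorbs those of all cuts that end at a vertex. A shift equation and an induction then give \eqref{eq:product} up to leg factors. The formula of \cite{RZ20} identifies $\lambda$.
\item[3.] We bound the amplitudes by mixed GMC moments. The exponents are chosen by solving a flow problem on a tree.
\item[4.] We invert the term $k=2$ of \eqref{eq:loop} using the two-point function of \cite{FZZ,ARSZ}, and show that the recursion terminates.
\end{enumerate}
Section~\ref{sec:def} contains the definitions, and Sections~\ref{sec:weld}--\ref{sec:solve} carry out these steps.

\subsection{Outlook}
\noindent\textbf{Cases not covered.} We do not treat $\gamma=2$, which is $c=1$. Theorems~\ref{thm:loop} and~\ref{thm:solve} exclude the hyperplanes $p_I\in\mathbb Z$. We also do not evaluate $\lambda(p)$ for $p\ge2$. This affects only the normalization of each such vertex operator.

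\smallskip
\noindent\textbf{Closed formulas.} Outside the range of Theorem~\ref{thm:product}, our solution is a finite recursion. It would be useful to turn it into an explicit sum over planar trees.

\section{Probabilistic construction of the amplitudes}\label{sec:def}

\subsection{Definition of quantum polygons}
Write $|z|_+=\max(|z|,1)$. Let $h$ be the Gaussian free field (GFF) on $\HH$ with covariance
\[
G(z,w)=-\log|z-w|-\log|z-\bar w|+2\log|z|_++2\log|w|_+,
\]
and put $G(z,\infty)=2\log|z|_+$. For $n\ge3$ and $x$ as in \eqref{eq:amp}, set
\begin{gather*}
\phi^0=h-2Q\log|\cdot|_++\sum_j\frac{\beta_j}2G(\cdot,x_j),\\
C_\bp(x)=\prod_{i<j<n}(x_j-x_i)^{-\frac{\beta_i\beta_j}2},\qquad
Z_\bp(x)=\prod_{i<j<n}(x_j-x_i)^{\frac{\rho_i\rho_j}{2\gamma^2}} .
\end{gather*}
The \emph{Liouville field} $\LF_{\beta,x}$ is the law of $\phi=\phi^0+c$ under $C_\bp(x)e^{-\gamma sc/2}dc\,\PP(dh)$. Its insertions arise from the weights $\varepsilon^{\beta_j^2/4}e^{\beta_j\phi_\varepsilon(x_j)/2}$ as $\varepsilon\to0$, where $\phi_\varepsilon$ denotes the average at radius $\varepsilon$. Quantum area and length are the GMC measures $\lim\varepsilon^{2g}e^{\gamma\phi_\varepsilon}d^2z$ and $\lim\varepsilon^ge^{\gamma\phi_\varepsilon/2}dx$. A quantum surface is a domain with a field, modulo the coordinate changes $\phi\mapsto\phi\circ f+Q\log|f'|$. We refer to \cite[Section 2]{AHS} for the basic facts used in this subsection.

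\begin{define}
The \emph{quantum polygon} $\QP(\bp)$ is the law of the quantum surface $(\HH,\phi,x_1,\dots,x_n)$ under $\LF_{\beta,x}(d\phi)Z_\bp(x)dx$. Side $j$ joins vertices $j$ and $j+1$ and has length $L_j$. The area is $A$. We let $\cA_\bp$ be the density of $(L_1,\dots,L_n)$ under $e^{-\mu A}\QP(\bp)$.
\end{define}

The density exists, as one sees by adding to $h$ multiples of bump functions supported near the $n$ sides. Under M\"obius maps the Liouville field is covariant with dimensions $\Delta(\beta_j)$, and $Z_\bp$ is covariant with dimensions $\delta(p_j)$, where
\[
\Delta(\beta)=\frac\beta2\Big(Q-\frac\beta2\Big),\qquad \delta(p)=\frac{p^2-\theta^2}{\gamma^2}=1-\Delta(\beta(p)).
\]
Thus $\QP(\bp)$ does not depend on which three vertices are placed at $0,1,\infty$.

We have $\beta(\theta)=\gamma$ and $\rho(\theta)=0$. Sampling a point of a side from quantum length therefore inserts an entry $\theta$ into $\bp$, which gives \eqref{eq:mark}. For $a>0$ we define the \emph{bigon} $\QP(a,-a)$ as the multiple of the two-pointed quantum disk of weight $2(a+g)$ for which this rule remains true \cite[Proposition 2.18]{AHS}.

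For $\mu=0$ and $n\ge3$, integration over $c$ gives
\begin{equation}\label{eq:mellin}
\widehat\cA_\bp(t)=\frac2\gamma\int Z_\bp(x)\,C_\bp(x)\,\EE\Big[\prod_jL_j(\phi^0)^{t_j}\Big]dx .
\end{equation}

\subsection{The cutting curve}
Write $a\oplus a'=a+a'+g$ and $\kappa=\gamma^2$. A \emph{splitting} of $p_1$ is a pair $\ba=(a',a'')$ of positive numbers with $p_1=a'\oplus a''$. Given $\ba$ and the positions $x$, let $\eta$ be an SLE$_\kappa$ curve from $x_1$, independent of the field, with the following force points:
\begin{itemize}
\item weight $\rho(a')$ at $x_1^+$, the side of $x_1$ that faces $x_2$;
\item weight $\rho(a'')$ at $x_1^-$;
\item weight $\rho_j$ at $x_j$, for $j\ge2$.
\end{itemize}
The weights sum to $\kappa-6$, so the law of $\eta$ does not depend on a target \cite{SW}. Since $\rho(a)>\frac\kappa2-2$ for $a>0$, the curve leaves the boundary at once. We stop it at its first return. It is continuous up to that time by \cite[Theorem 1.3]{MS}.

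\begin{lemma}\label{lem:exit}
Put $y_k=-a'-\sum_{j=2}^k(p_j-\theta)$ and assume that no $y_k$ is $0$ or $1$. Almost surely $\eta$ ends either at a vertex $k\ge2$ with $y_{k-1}<0$ and $y_k>1$, or in the interior of a side $k$ with $0<y_k<1$.
\end{lemma}
\begin{proof}
The two boundary arcs from $x_1$ to a point of side $k$ carry total weights $\rho(-y_k)$ and $\rho(y_k-1)$. We apply the hitting rule for SLE with force points; see \cite[Lemma 15]{Dub} and \cite[Sections 4 and 5]{MS}. The first return can lie in an open side only if both weights are below $\frac\kappa2-2=\rho(0)$. It can occur at a given vertex only if both arcs leading to that vertex have weight at least $\rho(0)$. (By absolute continuity one may merge the force points on each arc. The rule is then the boundary classification of a one-dimensional diffusion.)
\end{proof}

\section{Conformal welding of quantum polygons}\label{sec:weld}

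Consider momentum vectors $\bp'=(a',\bu,e')$ and $\bp''=(a'',e'',\bv)$ with $a',a''>0$, where $\bu$ and $\bv$ are possibly empty lists. We allow two types of $\be=(e',e'')$:
\begin{align*}
&\text{type I: } e',e''<0, && \bp=(a'\oplus a'',\ \bu,\ e'+e''-g,\ \bv);\\
&\text{type II: } e',e''>0,\ \ e'+e''=1, && \bp=(a'\oplus a'',\ \bu,\ \bv).
\end{align*}
In both cases $\bp$ is a momentum vector.

Let $\Cut(\bp',\bp'')$ be the law of $\QP(\bp)$ decorated by the curve with splitting $\ba$, restricted to the event that the curve ends between $\bu$ and $\bv$. The end is at a vertex in type I and in a side in type II. Let $\Weld(\bp',\bp'')$ be the law of the conformal welding of a sample from $\int_0^\infty\QP(\bp';\ell)\times\QP(\bp'';\ell)\,d\ell$. Here we disintegrate over the length of the last side of $\bp'$ and of the first side of $\bp''$, and we glue these two sides.

\begin{prop}\label{prop:weld}
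We have $\Cut(\bp',\bp'')=c(\ba;\be)\Weld(\bp',\bp'')$ for a constant $c(\ba;\be)\in(0,\infty)$. There is a positive function $\lambda$ such that, in type I,
\begin{equation}\label{eq:adm}
c(\ba;\be)=\frac{\lambda(a')\lambda(a'')}{\lambda(a'\oplus a'')}\cdot\frac{\lambda(e')\lambda(e'')}{\lambda(e'+e''-g)} .
\end{equation}
In type II, with $B$ the Euler beta function,
\begin{equation}\label{eq:typeII}
c(\ba;y,1-y)=c(\ba;-y,y-1)\Big/B\Big(\frac yg,\frac{1-y}g\Big).
\end{equation}
\end{prop}

In our notation, the thick case of \cite[Theorem 1.1]{ASY} says, after a reflection, that
\begin{equation}\label{eq:ASY}
\Cut\propto\Weld\quad\text{for }\ \bp'=(a',u,e'),\ \ \bp''=(a'',-a''),\qquad u>0>e' .
\end{equation}
There the curve almost surely ends at the prescribed vertex. We extend \eqref{eq:ASY} by two lemmas.

\begin{lemma}\label{lem:spect}
Fix $(\ba;\be)$. If $\Cut=c\,\Weld$ for one choice of $(\bu,\bv)$, then this holds for all choices, with the same $c\in(0,\infty)$. In that case we call $(\ba;\be)$ \emph{good}.
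\end{lemma}

\begin{lemma}\label{lem:start}
Let $a>0$. Then $(a',a'';\be)$ is good if and only if $(a',a''\oplus a;\be)$ is good. In that case, for all sufficiently negative $e$,
\begin{equation}\label{eq:assoc}
c(a',a''\oplus a;\be)\,c(a'',a;e,-a)=c(a'\oplus a'',a;e,-a)\,c(a',a'';\be).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:weld} given Lemmas~\ref{lem:spect} and~\ref{lem:start}]
By Lemma~\ref{lem:start} and its mirror image, goodness does not depend on $\ba$. In type I, the choice $\ba=-\be$ is good by \eqref{eq:ASY} with $u=\theta$.

In type II, let $\be=(y,1-y)$ and $\ba=(\theta,\theta)$. Take $\bp'=(\theta,-y,y)$ and $\bp''=(\theta,1-y,y-1)$, so that $\bp=(1+\theta,-y,y-1)$. A triangle depends only on the absolute values of its momenta. So $\Weld(\bp',\bp'')$ is also the type I welding of $(\theta,y,-y)$ and $(\theta,y-1,1-y)$. The polygon for the latter is $\bq=(1+\theta,y,-1-g,1-y)$.

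The third vertex $z$ of $\bq$ has $\beta=0$, so the field does not depend on $z$. Place the other vertices at $\infty,0,1$. Then $Z_\bq=z^{(1-y)/g-1}(1-z)^{y/g-1}$, and $\int_0^1Z_\bq\,dz$ is the beta function $B$ in \eqref{eq:typeII}. By M\"obius covariance, $\int Z_\bq\,dz=B\,Z_\bp$ for all positions of the three points. The two cutting curves are SLE$_\kappa$ weighted by the partition functions $Z_\bq$ and $Z_\bp$ \cite{SW}. Hence their laws satisfy $\int Z_\bq\PP_\bq\,dz=B\,Z_\bp\PP_\bp$. This proves goodness in type II, and \eqref{eq:typeII} for $\ba=(\theta,\theta)$.

By \eqref{eq:assoc} and its mirror image, $c(\ba;\be)/c(\tilde\ba;\be)$ does not depend on $\be$. So $c(\ba;\be)=F(\ba)F'(\be)$, and \eqref{eq:typeII} holds for all $\ba$. By reflection, $F$ is symmetric. By \eqref{eq:assoc} it is a cocycle:
\[
F(a',a''\oplus a)F(a'',a)=F(a'\oplus a'',a)F(a',a'').
\]
Welding three bigons in either order and forgetting the curves shows that $c(\ba;-\ba)$ is also a symmetric cocycle. Hence so is $F'(-\ba)$.

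It remains to write each symmetric cocycle $F$ as $\lambda(a)\lambda(a')/\lambda(a\oplus a')$. The product $(u,a)(u',a')=(uu'F(a,a'),a\oplus a')$ makes $(0,\infty)^2$ a cancellative commutative semigroup. Its group of fractions is an abelian extension of $\RR$ by the divisible group $(0,\infty)$, so it splits. A homomorphic section $a\mapsto(1/\lambda(a),a)$ gives the required $\lambda$. We use $F$ to define $\lambda$ on positive momenta and $F'$ to define it on negative momenta.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spect}}
By symmetry it suffices to replace $\bu$ by another list $\tilde\bu$. Marking a point on an outer side of the first piece inserts a $\theta$ into $\bu$, both in $\Cut$ and in $\Weld$. This operation is injective on measures. So we may assume that $\bu$ and $\tilde\bu$ have the same positive length, and hence the same sum. Below, $i$ runs over the vertices in $\bu$, and tildes refer to $\tilde\bu$.

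Let $E$ be the event that $\eta$ ends at the prescribed place. On $E$, let $\psi$ map the first piece onto $\HH$ so that its vertices $\psi(x)$ are in the standard position of \eqref{eq:amp}. We claim that the laws $\PP$ and $\tilde\PP$ of the two curves satisfy
\begin{equation}\label{eq:RN}
Z_{\tilde\bp}(x)\,\tilde\PP=\prod_i|\psi'(x_i)|^{\delta(\tilde p_i)-\delta(p_i)}\,\frac{Z_{\tilde\bp'}(\psi(x))}{Z_{\bp'}(\psi(x))}\;Z_\bp(x)\,\PP\qquad\text{on }E .
\end{equation}
Give the tip of the curve the weight $2$, and let $f_t$ map $\HH\setminus\eta[0,t]$ onto $\HH$. Set
\[
N_t=\prod_i|f_t'(x_i)|^{\delta(\tilde p_i)-\delta(p_i)}\prod_{\{z,z'\}}|f_t(z)-f_t(z')|^{(\tilde\rho_z\tilde\rho_{z'}-\rho_z\rho_{z'})/2\kappa}.
\]
The second product is over pairs among the tip and the force points, omitting any point sent to $\infty$. The quantity $N_t$ does not depend on the choice of $f_t$, and $N_0=Z_{\tilde\bp}(x)/Z_\bp(x)$. By \cite{SW}, $N_t/N_0$ is the density of $\tilde\PP$ with respect to $\PP$, locally before the return time.

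Normalize $f_t$ to agree with $\psi$ at an interior point of the first piece and to send the tip to $\infty$. As $t$ tends to the return time, $f_t\to\psi$ at $x_1^+$ and near each $x_i$. All other force points are cut off from the interior point by a crosscut of vanishing diameter, so their images tend to $\infty$. Their factors in $N_t$ tend to $1$, because $\sum_i(\tilde\rho_i-\rho_i)=0$. Thus $N_t$ converges along every path in $E$ to the finite positive weight in \eqref{eq:RN}. This proves \eqref{eq:RN}.

Now let $\phi'$ be the field of the first piece in the coordinate $\psi$. Multiply both sides of $\Cut=c\,\Weld$ by
\[
\frac{Z_{\tilde\bp'}(\psi(x))}{Z_{\bp'}(\psi(x))}\prod_i\varepsilon^{(\tilde\beta_i^2-\beta_i^2)/4}\,e^{(\tilde\beta_i-\beta_i)\phi'_\varepsilon(\psi(x_i))/2}.
\]
Test against nonnegative functions that do not depend on $\phi'$ near the points $\psi(x_i)$, and let $\varepsilon\to0$. By the Cameron--Martin theorem, as in \cite[Section 4]{AHS}, each insertion $\beta_i$ becomes $\tilde\beta_i$. On the welded side the field near the interface is untouched, so we obtain $c\,\Weld(\tilde\bp',\bp'')$. On the cut side, the coordinate change produces the factor $|\psi'(x_i)|^{\Delta(\beta_i)-\Delta(\tilde\beta_i)}$. Its exponent is $\delta(\tilde p_i)-\delta(p_i)$. By \eqref{eq:RN}, the result is $\Cut(\tilde\bp',\bp'')$. \qed

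\subsection{Proof of Lemma~\ref{lem:start}}
Take $e$ so negative that \eqref{eq:ASY} provides both
\[
c_1=c(a'\oplus a'',a;e,-a)\qquad\text{and}\qquad c_2=c(a'',a;e,-a),
\]
and that $v=2\theta-a''-e''-e$ is positive. Choose any $\bp'=(a',\bu,e')$, and put
\[
\bp^\circ=(a'',e'',v,e),\qquad\bp''=(a''\oplus a,\,e'',\,v,\,e-a-g).
\]
In the polygon associated with $(\bp',\bp'')$, draw the curve $\eta$ with splitting $(a',a''\oplus a)$ and the curve $\hat\eta$ with splitting $(a'\oplus a'',a)$. Couple them as flow lines of one GFF with different angles. We use the conditional law of one flow line given another \cite[Sections 6 and 7]{MS}:
\begin{itemize}
\item given $\eta$, the curve $\hat\eta$ is the cutting curve of its piece with splitting $(a'',a)$;
\item given $\hat\eta$, the curve $\eta$ is the cutting curve of its piece with splitting $(a',a'')$.
\end{itemize}
Since $a''>0$, neither curve hits the interior of the other.

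Let $Y$ be the law of the polygon with both curves, restricted to the event that $\eta$ ends at its prescribed place and $\hat\eta$ ends at the last vertex. Let $\mathcal D$ be the operation that draws $\hat\eta$ in the second piece and imposes its endpoint. Conditioning on $\eta$, and then instead on $\hat\eta$, gives
\[
\mathcal D\,\Cut(\bp',\bp'')=Y=c_1\Weld\big(\Cut(\bp',\bp^\circ),\QP(a,-a)\big).
\]
By the definition of $c_2$ we also have
\[
\mathcal D\,\Weld(\bp',\bp'')=c_2\Weld\big(\Weld(\bp',\bp^\circ),\QP(a,-a)\big).
\]
By \eqref{eq:ASY} and \eqref{eq:RN}, the endpoint condition on $\hat\eta$ has positive probability for every conformal structure of the second piece. So $\mathcal D$ is injective. Welding on a bigon is also injective when the interface is recorded. Comparing the two displays proves the lemma. \qed

\section{From welding to the product formula and the loop equation}\label{sec:product}

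Call $\lambda$ \emph{admissible} if it satisfies \eqref{eq:adm}. For such $\lambda$, type I weldings have coefficient $1$ when written for $W_\bp=\prod_j\lambda(p_j)\cA_\bp$. Admissibility is preserved by the changes
\begin{equation}\label{eq:gauge}
\lambda(p)\longmapsto\lambda(p)\exp\big(\chi_\pm(|p|+g)\pm k\big)\qquad\text{for }\pm p>0,
\end{equation}
where $\chi_\pm:\RR\to\RR$ are additive and $k\in\RR$. Using $\chi_+$, we arrange that $\lambda(\theta)=1$.

Until Section~\ref{sec:proofs} we take $\mu=0$. Put $D=2\pi/\Gamma(\theta)$. In the setting of Theorem~\ref{thm:product} we have $P=g(N+s-1)$. The right side of \eqref{eq:product}, multiplied by the leg factors $\lambda_*$ of all vertices, is therefore
\[
W^*_\bp(t)=\frac{D^{N+s}}{2\pi}\prod_{j=0}^N\Gamma(1+t_j)\prod_{j=1}^NS(T_j)\,S(1+m_j-T_j).
\]
The function $\Gamma(1+t)S(1-gt)$ has no zero or pole for $|\operatorname{Re}t|<1/g$. Applying this to $t_0$ and $t_N$ shows that $W^*_\bp$ is analytic on the convex domain in Theorem~\ref{thm:product}.

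\begin{prop}\label{prop:W}
There is an admissible $\lambda$ with $\lambda(\theta)=1$ such that $\widehat W_\bp(t)=W^*_\bp(t)$ for all $\bp$ and $t$ as in Theorem~\ref{thm:product}.
\end{prop}

\begin{prop}\label{prop:leg}
In Proposition~\ref{prop:W} one can take $\lambda(p)=\lambda_*(p)$ for all $p<2$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:W}}
\emph{Bigons.} Write $k_a(t)=\widehat W_{(a,-a)}(t,\frac ag-t)$. Its claimed value, in the strip $\frac{a-1}g<\operatorname{Re}t<\frac1g$, is
\[
k^*_a(t)=\frac{D^{1+a/g}}{2\pi}\,\Gamma(1+t)\,\Gamma(1+\tfrac ag-t)\,S(1-gt)\,S(1-a+gt).
\]
By homogeneity,
\begin{equation}\label{eq:hom}
\int_0^\infty\ell_0^t\,W_{(a,-a)}(\ell_0,\ell)\,d\ell_0=k_a(t)\,\ell^{\,t-1-a/g}.
\end{equation}
Welding two bigons therefore gives
\begin{equation}\label{eq:mult}
k_{a\oplus a'}(t)=k_a(t)\,k_{a'}(t-1-a/g).
\end{equation}
By \eqref{eq:S} and \eqref{eq:key}, the functions $k^*$ satisfy the same identity. Since $W_{(\theta,-\theta)}(\ell,\ell')$ is a multiple of $(\ell+\ell')^{-1-1/g}$, the function $k_\theta$ is a multiple of $\Gamma(1+t)\Gamma(\frac1g-t)$, and hence of $k_\theta^*$.

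Let $0<a\le g$. By Appendix~\ref{app:exact} and H\"older's inequality, $k_a$ is holomorphic in the strip and bounded on closed substrips. So $f=k_a/k_a^*$ is holomorphic there. Applying \eqref{eq:mult} to $a\oplus\theta=\theta\oplus a$ gives the shift equation
\[
f(t)=f(t-1/g)\qquad\text{for }a/g<\operatorname{Re}t<1/g .
\]
Thus $f$ extends to an entire function of period $1/g$. By Stirling's formula and \eqref{eq:Sasym},
\[
|k_a^*(t)|\asymp|\operatorname{Im}t|^{1+a/g}e^{-\pi(a+g)|\operatorname{Im}t|}.
\]
Hence $f(t)=o(e^{2\pi g|\operatorname{Im}t|})$, and $f$ is a constant $\omega(a)>0$.

By \eqref{eq:mult} and induction, $k_a=\omega(a)k^*_a$ for all $a\in(0,2)$. Moreover $\omega(a\oplus a')=\omega(a)\omega(a')$ whenever $a\oplus a'<2$. By Lemma~\ref{lem:pexider}, $\log\omega(a)$ equals $\chi(a+g)+k$ on $(0,2-g)$ and $\chi(a+g)+2k$ on $(g,2)$, with $\chi$ additive. These intervals overlap, so $k=0$. Using $\chi_-$ in \eqref{eq:gauge}, we make $\omega=1$. This settles $N=1$, and we continue by induction on $N$.

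\smallskip
\emph{The case $p_1>1$.} Put $a=p_1-1$ and use the splitting $(\theta,a)$. By hypothesis $y_k<0$ for $k\le N$, so the curve ends at the last vertex. One piece is the bigon $(a,-a)$. The other is the polygon $\bp^-=(p_2,\dots,p_N,-P+a+g)$ with a marked point on its side $0$. Put $w=T_1/g=t_0-a/g$. By \eqref{eq:hom} and \eqref{eq:mark},
\[
\widehat W_\bp(t)=k_a(t_0)\,B(w,1+t_1)\,\widehat W_{\bp^-}(w+t_1,t_2,\dots,t_N).
\]
The first two factors are finite, since $0<T_1<1-a$ and $t_1>-1$. The last factor has the same $T_2,\dots,T_N$, so the induction hypothesis applies. By \eqref{eq:key}, the product equals $W^*_\bp(t)$.

\smallskip
\emph{The case $p_1\le1$.} Choose $a>0$ with $1<p_1\oplus a<2$. The previous case applies to $\bp^+=(p_1\oplus a,p_2,\dots,p_N,-P-a-g)$. Cut $\bp^+$ with the splitting $(p_1,a)$. Again the curve ends at the last vertex, so
\[
\widehat W_{\bp^+}(t_0+1+\tfrac ag,t_1,\dots,t_N)=k_a(t_0+1+\tfrac ag)\,\widehat W_\bp(t).
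\]
The computation that gave \eqref{eq:mult} for $k^*$ shows that $W^*$ obeys this identity. Hence $\widehat W_\bp=W^*_\bp$ on the nonempty open part of the domain where $T_1<2-(p_1\oplus a)$.

Along any line, $\widehat W_\bp$ is the Laplace transform of a positive measure. By Landau's theorem, it is singular at each finite endpoint of its interval of convergence. Since $W^*_\bp$ is analytic on the whole convex domain, the identity extends to that domain. \qed

\subsection{Proof of Proposition~\ref{prop:leg}}
Put $\nu=\lambda/\lambda_*$. First take $N=2$ and $t=(s,0,0)$, with
\[
p_1>0,\qquad 0<p_2<1,\qquad\theta<p_1+p_2<2 .
\]
Here $P=p_1+p_2-\theta=g+gs$. Place side $0$ on $[0,1]$. Then \eqref{eq:mellin} gives $\widehat\cA_\bp(t)=\frac2\gamma I(p_1,P;s)$, with $I$ as in \eqref{eq:RZ}. By \eqref{eq:RZ1} and $S(m_2)S(1-m_2)=1/(2\sin\pi m_2)$, this agrees with \eqref{eq:product}. Comparing with Proposition~\ref{prop:W} gives
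\[
\nu(p_1)\,\nu(p_2)\,\nu(-P)=1 .
\]
By Lemma~\ref{lem:pexider} and $\nu(\theta)=1$, there is an additive $\chi$ such that $\log\nu(p)=\operatorname{sgn}(p)\chi(|p|-\theta)$ for $-1-g<p<2$. Divide $\lambda(p)$ by the exponential of this expression, for all $p$. This change has the form \eqref{eq:gauge}, and it does not alter any $W_\bp$ in Proposition~\ref{prop:W}. So we may assume that $\nu=1$ on $(-1-g,2)\setminus\{0\}$.

It remains to show that $\nu(-P)$ is locally constant for $P>\theta$. Let $P,P'>\theta$ with $|P-P'|<\min(g,\theta)$, and put $p_1=P-P'+\theta\in(0,1)$. Choose $N\ge3$ and $p_2,\dots,p_N\in(\theta,1)$ so that $\bp^-=(p_2,\dots,p_N,-P')$ is a momentum vector. Both $\bp^-$ and $\bp=(p_1,\dots,p_N,-P)$ satisfy the hypotheses of Theorem~\ref{thm:product}.

Let $t^\varepsilon$ be the exponents for $\bp$ with $T_1=g\varepsilon$ and $T_2=\dots=T_N=\frac12$. They are allowed for small $\varepsilon>0$. Put $t_*=t^0_0=(p_1-1)/g$ and $t^-=(t^0_1,\dots,t^0_N)$. We claim that
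\begin{equation}\label{eq:fatou}
\liminf_{\varepsilon\to0}\varepsilon\,\widehat\cA_\bp(t^\varepsilon)\ge\frac{I(p_1,P;t_*)}{P'}\,\widehat\cA_{\bp^-}(t^-).
\end{equation}

In \eqref{eq:mellin}, place the negative vertex at $0$, vertex $1$ at $r$, vertex $N-1$ at $1$ and vertex $N$ at $\infty$. The average $h_r(0)$ has variance $-2\log r$. It is independent of the field $h(r\,\cdot)-h_r(0)$ on $[0,1]$, which has covariance $-2\log|x-y|$. Up to deterministic factors and a factor tending to $1$ as $r\to0$, the length $L_0$ is $e^{\gamma h_r(0)/2}\hat L_r$. Here $\hat L_r$ is a copy of the GMC integral that defines $I(p_1,P;\cdot)$.

Absorb $e^{\gamma t^\varepsilon_0h_r(0)/2}$ by the Cameron--Martin theorem. This leaves $\hat L_r$ unchanged and adds an insertion $\gamma t^\varepsilon_0$ at the origin, smoothed at scale $r$. The total weight near the origin becomes
\[
\beta(P)+\beta(p_1)+\gamma t_0^\varepsilon=\beta(P')+\gamma\varepsilon<Q .
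\]
Collecting the powers of $r$, the integrand becomes $r^{P'\varepsilon-g\varepsilon^2-1}\Phi$. The factor $\Phi$ consists of an expectation and of deterministic terms that converge to $Z_{\bp^-}C_{\bp^-}$.

Let $r,\varepsilon\to0$. Since the weight at the origin stays below $Q$, the lengths $L_1,\dots,L_N$ converge in probability to those of $\bp^-$. The variable $\hat L_r$ becomes independent of them, because the GFF modulo constants is mixing under dilations. By Fatou's lemma, $\liminf\Phi$ is at least $I(p_1,P;t_*)$ times the integrand of $\widehat\cA_{\bp^-}(t^-)$. For every $r_0>0$ we have $\varepsilon\int_0^{r_0}r^{P'\varepsilon-g\varepsilon^2-1}dr\to1/P'$. A second use of Fatou's lemma, in the remaining positions, proves \eqref{eq:fatou}.

For the right side of \eqref{eq:product}, the relation \eqref{eq:fatou} is an equality. This follows from \eqref{eq:RZ2}, from $P/g=P'/g+1+t_*$ and from $S(g\varepsilon)\sim1/(\pi\gamma\varepsilon)$. By Proposition~\ref{prop:W}, $\widehat\cA_\bp$ is that right side divided by $\nu(-P)$, and similarly for $\bp^-$. So \eqref{eq:fatou} says that $\nu(-P)\le\nu(-P')$. Exchanging $P$ and $P'$ gives equality. \qed

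\subsection{Proof of Theorems~\ref{thm:loop} and~\ref{thm:product}}\label{sec:proofs}
Theorem~\ref{thm:product} follows from Propositions~\ref{prop:W} and~\ref{prop:leg}.

For Theorem~\ref{thm:loop}, cut $\QP(\bp)$ with the splitting $(\theta,p_1-1)$. Then $y_k=-r_k$. Sum Proposition~\ref{prop:weld} over the possible ends listed in Lemma~\ref{lem:exit}. The curve has zero area, so $e^{-\mu A}$ factors over the two pieces. The ends at vertices give the first sum in \eqref{eq:loop}. For an end in side $k$, put $y=-r_k$. By \eqref{eq:adm} and \eqref{eq:typeII}, its coefficient is
\[
\frac{\lambda(-y)\lambda(y-1)}{\lambda(-1-g)\,B(\frac yg,\frac{1-y}g)}\cdot\frac1{\lambda(y)\lambda(1-y)}=\frac\gamma2\cdot\frac{\Gamma(\theta)^2\sin\pi y}\pi .
\]
This gives the second sum. \qed

\section{Finiteness of the amplitudes}\label{sec:finite}

To solve \eqref{eq:loop} for one term, we must subtract the others. The next bound allows this.

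\begin{prop}\label{prop:finite}
Let $\bp$ be generic with $n\ge3$. Assume one of the following:
\begin{itemize}
\item[(a)] $p_j<2$ for all $j$, and $\mathcal J=\{1,\dots,n\}$;
\item[(b)] $1<p_1<2$, $p_j<1$ for $j\ge2$, and $\mathcal J=\{1,n\}$.
\end{itemize}
Then there are $C,K$ such that, for all $R\ge2$,
\[
\QP(\bp)\Big[L_j\ge1/R\text{ for }j\in\mathcal J,\ \ \sum_{j=1}^nL_j\le R\Big]\le CR^K .
\]
\end{prop}

We encode the positions $x$ by a planar trivalent tree with $n$ infinite legs. Split $\{1,\dots,n-1\}$ at the largest gap $x_{j+1}-x_j$, and repeat within each part. For each resulting arc $I$, let $d_I$ be its largest gap, with $d_I=0$ for a singleton. The edge labelled $I$ is the interval of scales from $d_I$ to the scale of its parent, with the logarithmic metric. Leg $n$ is the interval $(1,\infty)$.

Cut each side into \emph{dyadic intervals}, indexed in order by $\mathbb Z$, whose lengths are comparable to their distances from $\{x_1,\dots,x_{n-1}\}$. A dyadic interval of side $j$ determines, through its scale, a point on the path from leg $j$ to leg $j+1$. We give the index $0$ to an interval at a branch point.

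Select one dyadic interval on each side $j\in\mathcal J$, and call its point on the tree a \emph{mark}. Also fix one dyadic interval at each branch point. The \emph{nodes} are the marks and the branch points; coinciding nodes are joined by edges of length zero. Each node $v$ has an interval $J_v$, whose $\phi^0$-length we call $M_v$. The nodes divide the tree into $n$ rays and finitely many bounded edges $e$, of lengths $|e|$. There are finitely many combinatorial types of such trees.

Given exponents $(t_v)$ with sum $s$, and an edge $e$ that cuts off an arc $I$, put
\begin{equation}\label{eq:w}
p_e=p_I,\qquad w_e=\sum_{j\in I}p_j^+-(|I|-1)-g\sum_{v\text{ on the side of }I}t_v .
\end{equation}
By \eqref{eq:s}, both change sign when $I$ is replaced by $I^c$. We choose $I$ so that $p_e>0$, and orient $e$ away from $I$.

\begin{lemma}\label{lem:moment}
Suppose that $t_v<1/g$ at marks and $t_v<0$ at branch points. Then, uniformly in $x$ and in the selected intervals,
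\[
Z_\bp(x)\,C_\bp(x)\,\EE\Big[\prod_vM_v^{t_v}\Big]\prod_{|I|\ge2}d_I\le C\exp\Big(-\frac1g\sum_e|e|\,w_e(p_e-w_e)\Big).
\]
\end{lemma}

\begin{lemma}\label{lem:flow}
Under (a) or (b), each combinatorial type admits exponents as in Lemma~\ref{lem:moment} with $0<w_e<p_e$ for every bounded edge.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:finite} given Lemmas~\ref{lem:moment} and~\ref{lem:flow}]
If $L_j\ge1/R$, then for some $k$ the $k$-th dyadic interval of side $j$ has quantum length at least $1/(4R(1+k^2))$. Take a union bound over these intervals. For each selection, use the exponents of Lemma~\ref{lem:flow}.

All lengths are at most $R$, and each selected index satisfies $|k|\le C(1+\sum_e|e|)$. So the indicator of the corresponding event is at most
\[
CR^K\Big(1+\sum_e|e|\Big)^Ke^{\gamma sc/2}\prod_vM_v^{t_v}\;\mathbf 1\Big\{1/R\le\sum_jL_j\le R\Big\}.
\]
Integration against $e^{-\gamma sc/2}dc$ gives a factor $\frac4\gamma\log R$. The measure $dx$ is $\prod d_I$ times Lebesgue measure in the logarithmic scales. By Lemma~\ref{lem:moment}, the integrand decays exponentially in every $|e|$. Hence the integral over $x$ and the sum over selections converge.
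\end{proof}

\subsection{Proof of Lemma~\ref{lem:moment}}
Let $X_v$ be the average of $h$ over $J_v$, and let $z_v$ be the midpoint of $J_v$. Then
\[
M_v\asymp|J_v|^{1+g}\,e^{\frac\gamma2(\phi^0-h)(z_v)}\,e^{\frac\gamma2X_v}\,Y_v,
\]
where $Y_v$ is the GMC mass of $h-X_v$ on $J_v$, rescaled to unit size. The law of $Y_v$ does not depend on $J_v$, and it has moments of all real orders below $1/g$.

Absorb $\exp(\frac\gamma2\sum t_vX_v)$ by the Cameron--Martin theorem. Two dyadic intervals either have comparable lengths, or are separated at the scale of the larger one. So the shift has bounded oscillation on each $J_v$, and it changes $Y_v$ by a bounded factor.

Next we show that $\EE\prod Y_v^{t_v}\le C$. Only marks have positive exponents, and they lie on distinct sides. So their intervals lie in disjoint half-disks that are larger by a fixed factor. By the Markov property, in these half-disks $h$ is a sum of independent fields and a harmonic function. The oscillation of the harmonic function on each $J_v$ has uniformly Gaussian tails. H\"older's inequality removes these oscillations and all factors with $t_v\le0$, while raising the positive exponents by an arbitrarily small amount. What remains is a product of independent moments of order below $1/g$.

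Every other factor is a power of a distance, and each distance is comparable to the scale of a node. Consider an edge that cuts off an arc $I\not\ni n$. Let $\alpha=\sum\beta_j+\gamma\sum t_v$ be the total weight on the side of $I$. Shrinking that side by a factor $r$ has three effects:
\begin{itemize}
\item the Liouville factors are multiplied by $r^{\Delta(\alpha)-\sum_I\Delta(\beta_j)}$;
\item $Z_\bp$ is multiplied by $r^{\delta(p_I)-\sum_I\delta(p_j)}$;
\item the product of the scales $d$ is multiplied by $r^{|I|-1}$.
\end{itemize}
The total exponent is $\Delta(\alpha)-\Delta(\beta(p_I))$. With $w$ given by \eqref{eq:w} for this $I$, we have $\frac\gamma2(Q-\alpha)=2w-p_I$. So the exponent equals $w_e(p_e-w_e)/g$. Edges on leg $n$ give the same exponent by scale covariance, since all the weights together sum to $2Q$. \qed

\subsection{Proof of Lemma~\ref{lem:flow}}
Read \eqref{eq:w} as a flow. Ray $j$ supplies $p_j^+$, edge $e$ carries $w_e$, a branch point absorbs $1+gt_v$, and a mark absorbs $gt_v$. Total conservation is the condition $\sum t_v=s$. We need $0<w_e<p_e$, and each node must absorb less than $1$; negative amounts are allowed.

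By perturbation, it suffices to achieve this with $0\le w_e\le p_e$. By the max-flow min-cut theorem, such a flow exists if every nonempty connected set $U$ of nodes satisfies
\begin{equation}\label{eq:cutcond}
E(U):=\sum_{\text{rays }j\text{ attached to }U}p_j^+-\sum_{e\text{ oriented out of }U}p_e<|U| .
\end{equation}
We may assume that $E(U)>0$.

Suppose that $k$ rays or edges join $U$ to its complement, of which $f$ are bounded edges, and that $U$ contains $m$ marks. Then $|U|=k-2+m$. The momenta of the $k$ arcs cut off in this way sum to $(k-2)\theta$. If no attached ray has negative momentum, then $E(U)\le(k-2)\theta<|U|$. So assume that at most $k-f-1$ attached rays are positive.

If two rays are adjacent in the cyclic order around $U$, then they are consecutive legs and the path between them lies in $U$. So $U$ contains the mark of the side between them, if that side has one.

In case (a) this gives $m\ge k-2f$. Therefore $E(U)<2(k-f-1)\le|U|$.

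In case (b), let $\iota=1$ if ray $1$ is attached to $U$, and $\iota=0$ otherwise. Then $E(U)<k-f-1+\iota$, so we need $m\ge1-f+\iota$. If $f=0$, then $U$ contains all nodes and $m=2$. If $f=\iota=1$, then $k\ge3$, so one neighbour of ray $1$ is a ray and $m\ge1$. In all other cases $1-f+\iota\le0$. This proves \eqref{eq:cutcond}. \qed

\section{Solving the loop equation}\label{sec:solve}

Fix $\mu>0$ and put $M=\sqrt{\mu/\sin\pi g}$. Let $\mathcal C$ be the class of functions
\[
K(\ell)=\int_M^\infty\varrho(\xi)e^{-\xi\ell}d\xi\qquad\text{with }\varrho>0\text{ almost everywhere}.
\]

\begin{lemma}\label{lem:spectral}
We have $W_{(\theta,-\theta)}(\ell,\ell')=K(\ell+\ell')$ for some $K\in\mathcal C$. For $a\in(0,1)\setminus\{g\}$ and $\mu_2>M$, the function
\[
K_a(\ell;\mu_2)=\int_0^\infty W_{(a,-a)}(\ell,u)\,e^{-\mu_2u}\,du
\]
belongs to $\mathcal C$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:solve} given Lemma~\ref{lem:spectral}]
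Local integrability follows from Proposition~\ref{prop:finite}(a), together with \eqref{eq:mark} when $n=2$.

For the first assertion we use induction on $n\ge3$. All momentum vectors in \eqref{eq:loop} are generic. By \eqref{eq:mark} and the induction hypothesis, the terms with $k\ge3$ are known. So is every $n$-point amplitude with an entry $\theta$. The term $k=2$ is present exactly when $p_2<0$. Thus, for $p_1>1$,
\begin{equation}\label{eq:rec}
W_\bp=\mathbf 1_{p_2<0}\;\mathcal T\,W_{(p_1-1,\,p_2+1,\,p_3,\dots,p_n)}+\text{known terms},
\end{equation}
where the kernel of the integral operator $\mathcal T$ is a two-point amplitude.

\smallskip
\emph{Step 1.} If some momentum exceeds $1$, apply \eqref{eq:rec} at that vertex. In the remaining unknown term, $\sum_j\lfloor p_j^+\rfloor$ has dropped by $1$. So it suffices to treat vectors with all $p_j<1$.

\smallskip
\emph{Step 2.} Since $\sum p_j=(n-2)\theta>0$, we may assume that $p_1\in(0,1)$. We may also assume that $p_2\ne\theta$. Put $\bq=(p_1+1,p_2-1,p_3,\dots,p_n)$. Applying \eqref{eq:rec} to $\bq$ in the two directions gives
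\begin{align}
W_\bq&=\mathcal T\,W_\bp+\text{known terms},\label{eq:dir1}\\
W_\bq&=\mathbf 1_{p_n<0}\;\mathcal T'\,W_{(p_1,\,p_2-1,\,p_3,\dots,p_{n-1},\,p_n+1)}+\text{known terms}.\label{eq:dir2}
\end{align}
All terms are nonnegative, and they are finite almost everywhere by Proposition~\ref{prop:finite}(b).

We show that $\mathcal TW_\bp$ determines $W_\bp$. Fix $\varepsilon>0$ and $\mu_2,\dots,\mu_n>M$. Integrate over $\ell_2,\dots,\ell_n$ against $\mathbf 1_{\ell_n\ge\varepsilon}\exp(-\sum_{j\ge2}\mu_j\ell_j)$. This turns $W_\bp$ into a function $w$ of the first length. It turns $\mathcal TW_\bp$ into a positive multiple of
\begin{equation}\label{eq:hankel}
\int_0^\infty K(\ell_1+\ell)\,w(\ell)\,d\ell=\int_M^\infty e^{-\xi\ell_1}\varrho(\xi)\Big(\int_0^\infty e^{-\xi\ell}w(\ell)\,d\ell\Big)d\xi .
\end{equation}
Here $K$ is the first function of Lemma~\ref{lem:spectral} if $p_2<0$, and $K=K_{1-p_2}(\cdot\,;\mu_2)$ if $p_2>0$. Note that $1-p_2\ne g$.

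By Proposition~\ref{prop:finite}(b), the quantity \eqref{eq:hankel} is finite for all $\ell_1>0$. Invert the Laplace transform in $\ell_1$ and divide by $\varrho$. This gives the Laplace transform of $\mathbf 1_{\ell_n\ge\varepsilon}W_\bp$ on $(M,\infty)^n$. Since $\varepsilon$ is arbitrary, $W_\bp$ is determined.

\smallskip
\emph{Step 3.} If $p_n>0$, then \eqref{eq:dir2} gives $W_\bq$, and \eqref{eq:dir1} gives $W_\bp$. If $p_n<0$, the two equations express $W_\bp$ through the amplitude on the right of \eqref{eq:dir2}. Its momenta are again all below $1$, and its last momentum is $p_n+1$. After finitely many repetitions of Step 2, the last momentum is positive and the recursion ends.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:spectral}}
The first assertion is \eqref{eq:QD}.

Let $0<a<g$ and consider the function $R(\mu_1)$ in \eqref{eq:FZZ}, with $\tau_2$ real. For $|\operatorname{Im}\tau_1|\le1$, all four arguments of $S$ have real part in $(0,1+g)$. So $R$ is holomorphic on $\mathbb C\setminus(-\infty,-M]$ and continuous up to the cut. By \eqref{eq:Sasym}, $R(\mu_1)=O(|\mu_1|^{a/g})$ at infinity. Cauchy's formula gives
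\[
R'(\mu_1)=\frac1\pi\int_M^\infty\frac{\operatorname{Im}R(-\xi+\ii0)}{(\xi+\mu_1)^2}\,d\xi .
\]
The left side is a positive multiple of $\int\ell\,K_a(\ell;\mu_2)e^{-\mu_1\ell}d\ell$. Hence $K_a$ has the required form, with $\varrho(\xi)$ a multiple of $\operatorname{Im}R(-\xi+\ii0)$.

To find the sign, put $\tau_1=\tau+\ii$ and $\xi=M\cosh\pi\tau$. The shift by $1$ in \eqref{eq:S} pairs the four factors into complex conjugates. It shows that $1/R(-\xi+\ii0)$ is a positive multiple of
\[
\cosh\frac{\pi\tau_2}g+\cos\frac{\pi(a+\ii\tau)}g .
\]
The imaginary part of this expression is $-\sin\frac{\pi a}g\sinh\frac{\pi\tau}g<0$. Thus $\varrho>0$.

If $a>g$, write $a=a'\oplus a''$ with $a'<g$ and $a''\ne g$. By induction, $K_{a''}(\cdot\,;\mu_2)\in\mathcal C$, with some density $\varrho''$. Welding two bigons gives
\[
K_a(\ell;\mu_2)=\int_M^\infty\varrho''(\xi)\,K_{a'}(\ell;\xi)\,d\xi ,
\]
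which lies in $\mathcal C$. \qed

\appendix
\section{Special functions and quoted results}

\subsection{Double gamma and double sine functions}\label{app:special}
Put $b=\gamma/2$ and $\Gamma_2(x)=\Gamma_b(x/b)$, where $\Gamma_b$ is the double gamma function used in \cite{RZ20}. It satisfies
\[
\Gamma_2(x+g)=\frac{\sqrt{2\pi}\,b^{x-1/2}}{\Gamma(x)}\Gamma_2(x),\qquad
\Gamma_2(x+1)=\frac{\sqrt{2\pi}\,b^{1/2-x/g}}{\Gamma(x/g)}\Gamma_2(x).
\]
Let $S(x)=\Gamma_2(x)/\Gamma_2(1+g-x)$. Its poles are the points $-j-gk$ and its zeros are the points $1+g+j+gk$, for integers $j,k\ge0$. We have $S(g)=b$ and
\begin{equation}\label{eq:S}
\frac{S(x+g)}{S(x)}=2\sin\pi x,\qquad \frac{S(x+1)}{S(x)}=2\sin\frac{\pi x}g,\qquad S(x)S(1+g-x)=1 .
\end{equation}
In particular,
\begin{equation}\label{eq:key}
\Gamma(w)\Gamma(1-w)S(1+gw)=2\pi S(gw).
\end{equation}
For bounded real $x$ and $|y|\to\infty$,
\begin{equation}\label{eq:Sasym}
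|S(x+\ii y)|\asymp\exp\Big(\frac{\pi|y|}g\Big(x-\frac{1+g}2\Big)\Big).
\end{equation}

\subsection{Exact formulas for GMC and bigons}\label{app:exact}
For $u,v>0$ and $gt<\min(1,u,v)$, the main theorem of \cite{RZ20} states that
\begin{align}\label{eq:RZ}
I(u,v;t)&:=\EE\Big[\Big(\int_0^1x^{u-1-g}(1-x)^{v-1-g}e^{\frac\gamma2h(x)}dx\Big)^t\Big]\\
&=D^tb^{-gt}\,\frac{\Gamma_2(1-gt)\Gamma_2(u-gt)\Gamma_2(v-gt)\Gamma_2(u+v-gt)}{\Gamma_2(1)\Gamma_2(u)\Gamma_2(v)\Gamma_2(u+v-2gt)},\nonumber
\end{align}
where $D=2\pi/\Gamma(\theta)$. The shift relations of $\Gamma_2$ give two special cases:
\begin{align}
I(u,g+gt;t)&=bD^tS(1-gt)\frac{\Gamma(u-gt)}{\Gamma(u)},\label{eq:RZ1}\\
I(1+gt,v;t)&=bD^tS(1-gt)\frac{\Gamma(1+t)\,\Gamma(v/g-t)}{\Gamma(1+gt)\,\Gamma(v/g)}.\label{eq:RZ2}
\end{align}

The field of the bigon $\QP(a,-a)$ is a random field plus an independent constant with density proportional to $e^{-2ac/\gamma}$. Before the constant is added, the two side lengths have finite moments of all real orders below $1/g$; see \cite{RZ20,RZ22}.

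In the bigon $\QP(\theta,-\theta)$, both vertices are typical points for quantum length \cite{DMS}. Given the perimeter, the area has an inverse gamma law \cite{ARS}. Equivalently, for $\mu>0$,
\begin{equation}\label{eq:QD}
\cA_{(\theta,-\theta)}(\ell,\ell')\propto\int_0^\infty e^{-M(\ell+\ell')\cosh y}\sinh y\,\sinh(y/g)\,dy .
\end{equation}

For $0<a<g$ and $\mu_j=M\cosh\pi\tau_j$, the formula of \cite{FZZ}, proved in \cite[Theorem 1.3]{ARSZ}, reads
\begin{equation}\label{eq:FZZ}
R(\mu_1):=\QP(a,-a)\big[1-e^{-\mu A-\mu_1L_1-\mu_2L_2}\big]=C\prod_{\pm,\pm}S\Big(\frac{1+g-a\pm\ii\tau_1\pm\ii\tau_2}2\Big)^{-1},
\end{equation}
where $C\in(0,\infty)$ does not depend on $\mu_1$ or $\mu_2$.

\subsection{Pexider's equation}
\begin{lemma}[\cite{RB}]\label{lem:pexider}
Suppose that real functions satisfy $f(x+y)=f_1(x)+f_2(y)$ for $(x,y)$ in a nonempty connected open subset of $\RR^2$. Then there is an additive $\chi:\RR\to\RR$ such that $f-\chi$, $f_1-\chi$ and $f_2-\chi$ are constant on the ranges of $x+y$, $x$ and $y$, respectively.
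\end{lemma}

\end{document}
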